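\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Exact Calder\'on estimates]{The exact form of the Calder\'on estimate and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a self-adjoint operator of weak type $(1,1)$ on a semifinite von Neumann algebra is dominated by the Calder\'on operator with best constant equal to its weak type norm. More generally, we find the least rearrangement majorant for multilinear operators with prescribed weak type bounds for all adjoints. The method also gives a non-commutative correction theorem. For the triangular truncation and the operator-valued Hilbert transform we prove the O'Neil--Weiss inequality, with the best constant $2/\pi$.
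\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on operator acts on functions on $(0,\infty)$ by
$$(Sx)(t)=\frac1t\int_0^tx(s)\,ds+\int_t^\infty x(s)\frac{ds}{s}=\int_0^\infty\min\Big\{\frac1t,\frac1s\Big\}x(s)\,ds .$$
It controls the Hilbert transform $\cH$ through the classical inequality $\mu(\cH x)\le cS\mu(x)$, where $\mu$ is the decreasing rearrangement \cite[Theorem III.4.8]{BSh}. Sukochev, Tulenov and Zanin \cite[Theorem 14]{STZ} found an abstract version of this inequality. For a semifinite von Neumann algebra $\M$ and a self-adjoint contraction $\T$ on $\cL_2(\M)$, they proved
\begin{align}
\|\T\|_{\cL_p\to\cL_p}\lesssim\tfrac1{p-1}\ \ (1<p\le2)&\quad\Longrightarrow\quad\mu(\T A)\prec\prec c_{abs}S\mu(A),\label{stz1}\\
\|\T\|_{\cL_1\to\cL_{1,\infty}}\lesssim1&\quad\Longrightarrow\quad\mu(\T A)\le c_{abs}S\mu(A).\label{stz2}
\end{align}
From this they obtained the optimal ranges of $1\otimes\cH$ and of the triangular truncation $T$.

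Estimates of this kind, with unspecified constants, have since been proved for non-commutative martingales \cite{JSWZ}, for commutators and Marcinkiewicz multipliers \cite{SYZZ}, and for the multiple Hilbert transform \cite{STZ2}. Astashkin and Milman \cite[Section 11]{AM} derived \eqref{stz1} from Jawerth--Milman extrapolation. They also asked what can be said about an operator $\T$ when both $\T$ and $\T^*$ are of weak type $(1,1)$. We consider the exact form of this question.

\begin{problem}\label{p1}
Given only weak type bounds for $\T$ and $\T^*$, find the least majorant of $\mu(\T A)$ in terms of $\mu(A)$.
\end{problem}

Theorem \ref{linear} solves this problem. In the self-adjoint case it reads
\begin{equation}\label{intro}
\mu(\T A)\le\|\T\|_{\cL_1\to\cL_{1,\infty}}\,S\mu(A).
\end{equation}
No $\cL_2$-bound is assumed, and the constant is the best one for each individual operator $\T$. Since $S$ is itself self-adjoint with weak type norm one, it is the largest operator of its class. Theorem \ref{multi} gives the least majorant for multilinear operators and for arbitrary decreasing functions in place of $1/t$.

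That weak type bounds for an operator and its adjoints imply strong type bounds is known; see Grafakos and Tao \cite{GT}. The usual arguments pass to major subsets or use $\mu(2t,X+Y)\le\mu(t,X)+\mu(t,Y)$, and both steps lose a constant. We instead remove small pieces from $A$, one at a time, in such a way that the image of each piece is bounded. The pieces come from a non-commutative version of the dualization of weak type inequalities used by Davie and {\O}ksendal \cite{DO}. The same procedure yields Theorem \ref{correction}, an exact non-commutative counterpart of Kislyakov's correction theorems \cite{Kis1,Kis2}.

\begin{problem}\label{p2}
Find the best constant in \eqref{stz1}, both for the abstract class and for the operators $T$ and $1\otimes\cH$.
\end{problem}

By Theorem \ref{submaj}, the answers are $e$ and $2/\pi$. The first is a short computation in the spirit of Yano's theorem. The second follows from an operator version of the inequality which O'Neil and Weiss \cite{OW} proved for real-valued functions. Their proof rests on the Stein--Weiss formula for the distribution of the Hilbert transform of a characteristic function, and this formula fails for projections. We replace it by a comparison of determinants, a method that goes back to M.~G.~Krein and Matsaev (see \cite[Chapter IV]{GK} and the related work \cite{MS}), and by a suitable test function. The exact Schatten class norms of the truncation and of the matrix Hilbert transform were found recently by Long \cite{Long}. Extrapolating from those norms would lose a factor $e$.

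We do not compute the weak type norms of $T$ and $1\otimes\cH$ which enter \eqref{intro}. For these two operators, optimality in Theorem \ref{submaj} refers to the constant and not to the value of the majorant at each $A$.

The results are stated in Section 3. Upper estimates are proved in Sections 4 and 5, and their optimality in Section 6. Section 7 contains applications.

\section{Preliminaries}

\subsection{Singular value functions}
Every von Neumann algebra below carries a faithful normal semifinite trace, always denoted by $\tau$. For a $\tau$-measurable operator $X$, its singular value function is
$$\mu(t,X)=\min\{\lambda\ge0:\ \tau(\chi_{(\lambda,\infty)}(|X|))\le t\},\quad t>0.$$
We write $\|X\|_p$ for the norm of $\cL_p(\M)$ and $\rk X$ for the trace of the support of $|X|$. Let $\cR(\M)=\{X\in\M:\rk X<\infty\}$. For decreasing non-negative functions, $y\prec\prec x$ means that $\int_0^ty\le\int_0^tx$ for all $t>0$. We use the standard properties of $\mu$ from \cite{FK}, in particular
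\begin{equation}\label{mu}
\mu(t,X+Y)\le\mu(t,X)+\|Y\|_\infty,\qquad|\tau(XY)|\le\int_0^\infty\mu(s,X)\mu(s,Y)\,ds .
\end{equation}
Put $\langle X,Y\rangle=\Re\,\tau(Y^*X)$. For $X\in(\cL_1+\cL_\infty)(\M)$, K\"othe duality gives
\begin{align}
\|X\|_\infty&=\sup\{\langle X,G\rangle:\ G\in\cR(\M),\ \|G\|_1\le1\},\label{dual1}\\
\int_0^t\mu(s,X)\,ds&=\sup\{\langle X,G\rangle:\ \|G\|_\infty\le1,\ \|G\|_1\le t\}.\label{dual2}
\end{align}
The Lorentz space $\Lambda_{\log}(\M)$ is defined by the norm $\int_0^\infty\mu(s,A)\frac{ds}{1+s}$.

\subsection{Parts of an operator}\label{parts}
Let $A\in\cR(\M)$ have polar decomposition $A=U|A|$. We write $B\sqsubseteq A$ if $B=Uf$ with $0\le f\le|A|$. This relation is transitive, and it implies
$$|B|=f,\quad A-B\sqsubseteq A,\quad|B|+|A-B|=|A|,\quad\mu(B)\le\mu(A).$$
The order interval $[0,|A|]$ is convex and weak$^*$ compact. For $Y\in(\cL_1+\cL_\infty)(\M)$, the functions $f\mapsto\tau(f)$ and $f\mapsto\langle Uf,Y\rangle$ are weak$^*$ continuous on it, because $U^*U$ and $Y^*U$ belong to $\cL_1(\M)$.

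\subsection{Adjoints and weak type}
Linearity of abstract operators is only required over $\mathbb R$. Consider an $n$-linear map
$$\T=\T_0:\cR(\M_1)\times\dots\times\cR(\M_n)\to(\cL_1+\cL_\infty)(\M_0).$$
Its $j$-th adjoint, $1\le j\le n$, is a map $\T_j$ with values in $(\cL_1+\cL_\infty)(\M_j)$ such that
$$\langle\T(A_1,\dots,A_n),A_0\rangle=\langle\T_j((A_i)_{i\ne j}),A_j\rangle,\quad A_i\in\cR(\M_i),\ 0\le i\le n.$$
A hypothesis on an adjoint includes its existence. For $n=1$ we write $\T^*=\T_1$ and
$$\|\T\|_w=\sup\{t\mu(t,\T A):\ t>0,\ A\in\cR(\M_1),\ \|A\|_1\le1\}.$$

\subsection{Determinants}\label{det}
Suppose that $\tau(1)<\infty$. For $Z\in\M$ put $\ell(Z)=\tau(\log|Z|)\in[-\infty,\infty)$. This function is upper semicontinuous in norm, and $\ell(Z_1Z_2)=\ell(Z_1)+\ell(Z_2)$ \cite{FuK}. By Brown's theorem \cite{Br}, there is a positive measure $\nu_Z$ of mass $\tau(1)$ on the spectrum of $Z$ such that
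$$\int\zeta\,d\nu_Z(\zeta)=\tau(Z),\qquad\ell(Z-z)=\int\log|\zeta-z|\,d\nu_Z(\zeta),\quad z\in\mathbb C.$$

\subsection{Triangular truncation and Hilbert transform}
Let $D$ be a self-adjoint operator affiliated with $\M$, with spectral measure $E_D$. The double operator integral
$$T_D(A)=\iint\sgn(\xi-\eta)\,dE_D(\xi)\,A\,dE_D(\eta)$$
is a self-adjoint contraction on $\cL_2(\M)$. If $\M=B(L_2(\mathbb R))$ and $D$ is multiplication by the variable, then $T_D$ is the classical truncation $T$, which multiplies an integral kernel $K(t,s)$ by $\sgn(t-s)$. The Hilbert transform $\cH$ is convolution with ${\rm p.v.}\frac1{\pi t}$, and $1\otimes\cH$ acts on $\cL_2(\M\bar\otimes L_\infty(\mathbb R))$.

\section{Statement of the main results}

The first theorem is the exact form of \eqref{stz2}.

\begin{thm}\label{linear}
Let $\T:\cR(\M)\to(\cL_1+\cL_\infty)(\N)$ be linear, with $\|\T\|_w\le a$ and $\|\T^*\|_w\le b$, where $a,b>0$. Then $\T$ extends uniquely to a map on $\Lambda_{\log}(\M)$ which is continuous into the measure topology, and
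\begin{equation}\label{main}
\mu(t,\T A)\le\int_0^\infty\min\Big\{\frac at,\frac bs\Big\}\mu(s,A)\,ds,\quad t>0,\ A\in\Lambda_{\log}(\M).
\end{equation}
If $\|\T^*\|_w\le\|\T\|_w$, in particular if $\T^*=\pm\T$, then the least constant $c$ such that $\mu(\T A)\le cS\mu(A)$ for all $A$ is $c=\|\T\|_w$.
\end{thm}

The estimate \eqref{main} is a special case of the following result.

\begin{thm}\label{multi}
Let $\varphi_0,\dots,\varphi_n:(0,\infty)\to(0,\infty)$ be continuous and non-increasing. Let $\T$ be an $n$-linear map such that, for $0\le j\le n$,
\begin{equation}\label{W}
\mu\big(s,\T_j((A_i)_{i\ne j})\big)\le\varphi_j(s)\prod_{i\ne j}\|A_i\|_1,\quad s>0,\ A_i\in\cR(\M_i).
\end{equation}
Then, for all $t>0$ and $A_j\in\cR(\M_j)$,
\begin{equation}\label{multimain}
\mu(t,\T(A_1,\dots,A_n))\le\int_{(0,\infty)^n}\min\{\varphi_0(t),\varphi_1(s_1),\dots,\varphi_n(s_n)\}\prod_{j=1}^n\mu(s_j,A_j)\,ds .
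\end{equation}
For every fixed $t$ and fixed $\mu(A_1),\dots,\mu(A_n)$, the right-hand side is the supremum of the left-hand side over all algebras and all maps satisfying \eqref{W}.
\end{thm}

For example, $n$-linear Calder\'on--Zygmund operators satisfy \eqref{W} with $\varphi_j(s)=c_js^{-n}$ \cite{GTo}. The next theorem describes what the hypothesis on the adjoint alone amounts to.

\begin{thm}\label{correction}
Let $\T:\cR(\M)\to(\cL_1+\cL_\infty)(\N)$ be a linear map with an adjoint, and let $b>0$. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\|\T^*\|_w\le b$.
\item For all $A\in\cR(\M)$ and $t>0$ there is $B\sqsubseteq A$ such that
$$\rk B\le t,\qquad\|\T(A-B)\|_\infty+\frac bt\|B\|_1\le b\,(S\mu(A))(t).$$
\end{enumerate}
\end{thm}

The last theorem solves Problem \ref{p2}. In it, $A$ is any operator with $\int_0^1S\mu(A)<\infty$, and $\T A$ is defined by continuity (see Lemma \ref{simple}). For other $A$ the submajorizations are vacuous.

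\begin{thm}\label{submaj}
\begin{enumerate}[{\rm (i)}]
\item Let $\T$ be self-adjoint on $\cL_2(\M)$, with $\|\T\|_{\cL_p\to\cL_p}\le\frac1{p-1}$ for $1<p\le2$. Then
$$\mu(\T A)\prec\prec e\,S\mu(A),$$
and $e$ is the best constant for this class.
\item Let $\T=T_D$ or $\T=1\otimes\cH$. Then, as functions of $t$,
$$\mu(t,\T A)\prec\prec\frac2\pi\int_0^\infty\frac{\mu(s,A)}{\sqrt{s^2+t^2}}\,ds .$$
In particular, $\mu(\T A)\prec\prec\frac2\pi S\mu(A)$. In both estimates, $2/\pi$ is the best constant for $T$ and for $1\otimes\cH$.
\end{enumerate}
\end{thm}

\section{Upper estimates for an abstract operator $\T$}

We begin by removing one piece from $A$.

\begin{lem}\label{piece}
Let $\T:\cR(\M)\to(\cL_1+\cL_\infty)(\N)$ be linear, and let $r,\lambda>0$ be such that $\mu(r,\T^*G)\le\lambda\|G\|_1$ for all $G\in\cR(\N)$. If $A\in\cR(\M)$ and $0<\delta\le\int_r^\infty\mu(s,A)\,ds$, then there is $V\sqsubseteq A$ with
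$$\|V\|_1=\delta,\qquad\|\T V\|_\infty\le\lambda\delta .$$
\end{lem}

\begin{proof}
Write $A=Uf$ with $f=|A|$. The set $\mathcal K=\{h\in[0,f]:\tau(h)=\delta\}$ is convex and weak$^*$ compact. Fix $G\in\cR(\N)$ with $\|G\|_1\le1$, and put $Y=\T^*G$ and $P=\chi_{(\lambda,\infty)}(|Y|)$. Then $\tau(P)\le r$ and $\|Y(1-P)\|_\infty\le\lambda$.

Let $Q$ be the range projection of $f^{1/2}P$, so that $\tau(Q)\le r$. The operator $h_0=f^{1/2}(1-Q)f^{1/2}$ satisfies $0\le h_0\le f$ and $h_0P=0$. By \eqref{mu},
$$\tau(h_0)=\tau(f)-\tau(fQ)\ge\int_r^\infty\mu(s,f)\,ds\ge\delta .$$
Hence $h=\delta h_0/\tau(h_0)$ belongs to $\mathcal K$. Since $h=h(1-P)$,
$$\langle\T(Uh),G\rangle=\langle Uh,Y\rangle=\langle Uh,Y(1-P)\rangle\le\lambda\delta .$$

The function $(h,G)\mapsto\langle\T(Uh),G\rangle$ is affine in each variable and continuous in $h\in\mathcal K$, and $G$ runs over a convex set. By the minimax theorem \cite{Fan} and \eqref{dual1},
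$$\min_{h\in\mathcal K}\|\T(Uh)\|_\infty=\min_{h\in\mathcal K}\sup_G\langle\T(Uh),G\rangle=\sup_G\min_{h\in\mathcal K}\langle\T(Uh),G\rangle\le\lambda\delta .$$
Take $V=Uh$ for a minimizer $h$.
\end{proof}

We now iterate, always removing a piece from the variable where this costs least. Bold letters denote $n$-tuples.

\begin{lem}\label{peel}
Suppose that \eqref{W} holds for $1\le j\le n$. For $\lambda>0$ and $A_j\in\cR(\M_j)$,
\begin{multline*}
\inf_{B_j\sqsubseteq A_j}\Big(\|\T(\mathbf A)-\T(\mathbf B)\|_\infty+\lambda\prod_{j=1}^n\|B_j\|_1\Big)\\
\le\int_{(0,\infty)^n}\min\{\lambda,\varphi_1(s_1),\dots,\varphi_n(s_n)\}\prod_{j=1}^n\mu(s_j,A_j)\,ds .
\end{multline*}
\end{lem}

\begin{proof}
We may assume that $M_j=\|A_j\|_1>0$ for all $j$.

{\bf Step 1.} Let $\sigma_j:[0,M_j]\to[0,\rk A_j]$ be the inverse of $s\mapsto\int_0^s\mu(u,A_j)\,du$. Put $\psi_j=\min\{\lambda,\varphi_j\circ\sigma_j\}$ on $(0,M_j]$ and $\psi_j(0)=\lambda$. Each $\psi_j$ is non-increasing. After the substitution $s_j=\sigma_j(m_j)$, the integral in the lemma becomes
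$$I=\int_0^{M_1}\!\!\dots\int_0^{M_n}\min_j\psi_j(m_j)\,dm .$$
Fix $N\in\mathbb N$ and let $\delta_j=M_j/N$. For $k\in\{0,\dots,N\}^n$ put
$$\Sigma(k)=\delta_1\cdots\delta_n\sum_{l_1=1}^{k_1}\dots\sum_{l_n=1}^{k_n}\min_j\psi_j((l_j-1)\delta_j).$$
Then $\Sigma(N,\dots,N)$ is a Riemann sum of a bounded, almost everywhere continuous function, and it tends to $I$ as $N\to\infty$. It therefore suffices to prove the following claim: if $C_j\sqsubseteq A_j$ and $\|C_j\|_1=k_j\delta_j$ for all $j$, then there are $B_j\sqsubseteq C_j$ with
\begin{equation}\label{claim}
\|\T(\mathbf C)-\T(\mathbf B)\|_\infty+\lambda\prod_j\|B_j\|_1\le\Sigma(k).
\end{equation}

{\bf Step 2.} We use induction on $k_1+\dots+k_n$. If some $k_j$ vanishes, take $\mathbf B=\mathbf C$. Otherwise, choose $j$ for which $\nu=\psi_j((k_j-1)\delta_j)$ is least. If $\nu=\lambda$, then all minima in $\Sigma(k)$ equal $\lambda$, and again $\mathbf B=\mathbf C$ satisfies \eqref{claim}.

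Suppose that $\nu<\lambda$. Then $k_j\ge2$ and $\nu=\varphi_j(r)$, where $r=\sigma_j((k_j-1)\delta_j)>0$. Since $\mu(C_j)\le\mu(A_j)$,
$$\int_r^\infty\mu(s,C_j)\,ds\ge k_j\delta_j-\int_0^r\mu(s,A_j)\,ds=\delta_j .$$
Freeze $C_i$ for $i\ne j$ and apply Lemma \ref{piece} in the $j$-th variable. We obtain $V\sqsubseteq C_j$ with $\|V\|_1=\delta_j$ and
$$\|\T(C_1,\dots,V,\dots,C_n)\|_\infty\le\nu\,\delta_j\prod_{i\ne j}k_i\delta_i=\Sigma(k)-\Sigma(k'),$$
where $k'$ is $k$ with $k_j$ replaced by $k_j-1$. The last equality holds because, by monotonicity and the choice of $j$, every minimum in $\Sigma(k)$ with $l_j=k_j$ equals $\nu$. Now \eqref{claim} follows from the triangle inequality and the induction hypothesis for $(C_1,\dots,C_j-V,\dots,C_n)$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{multi}]
By \eqref{mu} and by \eqref{W} for $j=0$,
$$\mu(t,\T(\mathbf A))\le\|\T(\mathbf A)-\T(\mathbf B)\|_\infty+\varphi_0(t)\prod_j\|B_j\|_1$$
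whenever $B_j\sqsubseteq A_j$. Apply Lemma \ref{peel} with $\lambda=\varphi_0(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
For $A\in\cR(\M)$, \eqref{main} is \eqref{multimain} with $n=1$, $\varphi_0(t)=a/t$ and $\varphi_1(s)=b/s$. It gives $\mu(t,\T A)\le c_t\|A\|_{\Lambda_{\log}}$ for each $t>0$, so $\T$ is continuous into the measure topology, which is complete. For $A\in\Lambda_{\log}(\M)$, the operators $A_k=A\chi_{(1/k,k]}(|A|)\in\cR(\M)$ tend to $A$ in $\Lambda_{\log}(\M)$ and satisfy $\mu(A_k)\le\mu(A)$. This gives the unique extension. It satisfies \eqref{main}, since $\mu(t,\T A)\le\liminf_k\mu(t,\T A_k)$ by \cite[Lemma 3.4]{FK}.

If $\|\T^*\|_w\le\|\T\|_w$ and $\T\neq0$, we may take $a=b=\|\T\|_w$. Conversely, $t(S\mu(A))(t)\le\|A\|_1$, so the estimate $\mu(\T A)\le cS\mu(A)$ forces $\|\T\|_w\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{correction}]
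Assume (i) and write $A=U|A|$. By \eqref{dual1} and Subsection \ref{parts}, the function
$$J(f)=\|\T(A-Uf)\|_\infty+\frac bt\tau(f)$$
is weak$^*$ lower semicontinuous on $[0,|A|]$. Its minimizers form a non-empty compact set, and $\min J\le b(S\mu(A))(t)$ by Lemma \ref{peel}. Choose a minimizer $f$ of least trace.

If $\rk f>t$, then $\delta=\int_t^\infty\mu(s,f)\,ds>0$. Lemma \ref{piece}, applied to $Uf$, gives $h\in[0,f]$ with $\tau(h)=\delta$ and $\|\T(Uh)\|_\infty\le b\delta/t$. Then $J(f-h)\le J(f)$ and $\tau(f-h)<\tau(f)$, a contradiction. Thus $B=Uf$ satisfies (ii).

Assume (ii). Let $G\in\cR(\N)$ with $\|G\|_1\le1$, let $Y=\T^*G$ have polar decomposition $Y=V|Y|$, and let $0<\nu<\mu(t,Y)$. By semifiniteness, there is a projection $P\le\chi_{(\nu,\infty)}(|Y|)$ with $t<\tau(P)<\infty$. Apply (ii) to $A=VP$. We get $B=Vf$ with $0\le f\le P$ and $\rk f\le t$, so that $h=P-f\ne0$. Since $(S\mu(A))(t)\le\tau(P)/t$,
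$$\nu\tau(h)\le\tau(|Y|h)=\langle\T(A-B),G\rangle\le\frac bt\big(\tau(P)-\tau(f)\big)=\frac bt\tau(h).$$
Hence $\nu\le b/t$, which proves (i).
\end{proof}

Submajorization estimates need only be tested on partial isometries. We record this standard reduction.

\begin{lem}\label{simple}
Let $\T$ be bounded on $\cL_2(\M)$. Let $\kappa(s,t)$ be continuous and non-increasing in each variable, with $0\le\kappa(s,t)\le c\min\{1/s,1/t\}$. If
$$\mu(\T A)\prec\prec\int_0^\infty\kappa(s,\cdot)\mu(s,A)\,ds$$
holds for all partial isometries $A\in\cR(\M)$, then it holds for all $A$ in the Lorentz space with norm $\int_0^1S\mu(A)$, to which $\T$ extends by continuity.
\end{lem}

\begin{proof}
Suppose that $A=U|A|$ and that $|A|=\sum c_kP_k$ is a finite sum, with $c_k>0$ and with nested projections of finite trace. Then $\mu(A)=\sum c_k\mu(UP_k)$, and the estimate follows from the triangle inequality for the norms \eqref{dual2}. Every $A\in\cL_2(\M)$ is an $\cL_2$-limit of such operators $A_k$ with $\mu(A_k)\le\mu(A)$, so the estimate holds on $\cL_2(\M)$. It shows that $\T$ is bounded from the Lorentz norm into $\cL_1+\cL_\infty$. The same approximation in the Lorentz space finishes the proof.
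\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{submaj} (i)]
Let $A$ be a partial isometry with $0<\rk A=m<\infty$, and let $t>0$. Put $L=|\log(t/m)|$ and $q=L+2$. Direct integration gives
\begin{equation}\label{Schi}
\int_0^tS\chi_{(0,m)}=(L+2)\min\{m,t\}.
\end{equation}
Take $p=q/(q-1)$ if $m\le t$, and $p=q$ otherwise. By hypothesis and duality, $\|\T\|_{\cL_p\to\cL_p}\le q-1$. By H\"older's inequality,
$$\int_0^t\mu(s,\T A)\,ds\le(q-1)t^{1-1/p}m^{1/p}=(L+1)e^{L/q}\min\{m,t\}\le e\int_0^tS\chi_{(0,m)}.$$
It remains to apply Lemma \ref{simple}.
\end{proof}

\section{Upper estimates for the triangular truncation and the Hilbert transform}

In Lemmas \ref{monot}, \ref{krein} and \ref{kyfan} we assume that $\tau(1)<\infty$.

\begin{lem}\label{monot}
If $X,Y,V\in\M$ are self-adjoint and $-V\le X\le V$, then $\ell(Y+iX)\le\ell(Y+iV)$.
\end{lem}

\begin{proof}
By upper semicontinuity, we may replace $V$ by $V+\varepsilon$ and so assume that $V$ is invertible. Multiplying on both sides by $V^{-1/2}$, we may assume that $V=1$. Put $C=(1+Y^2)^{-1/4}$ and $Z=C(Y+iX)C$. Since $\|X\|_\infty\le1$, H\"older's inequality gives
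$$\|Z\|_2^2=\|CYC\|_2^2+\|CXC\|_2^2\le\tau(Y^2C^4)+\tau(C^4)=\tau(1).$$
As $2\log x\le x^2-1$, we obtain $\ell(Z)\le0$. This means that $\ell(Y+iX)\le-2\ell(C)=\ell(Y+i)$.
\end{proof}

Let $P_1,\dots,P_N$ be pairwise orthogonal projections with sum $1$. For $X=X^*\in\M$ put
\begin{equation}\label{Y}
Y=i\sum_{j,l}\sgn(j-l)P_jXP_l .
\end{equation}
Then $Y=Y^*$ and $\|Y\|_2\le\|X\|_2$. The next lemma is a form of Krein's determinant argument.

\begin{lem}\label{krein}
Let $\phi:\mathbb R\to[0,\alpha]$ be measurable with compact support, and put
\begin{equation}\label{psi}
\psi(y)=\frac1\pi\int_{\mathbb R}\phi(t)\log\Big|1-\frac yt\Big|\,dt .
\end{equation}
If $Y$ is given by \eqref{Y}, then $\tau(\psi(Y))\le\alpha\|X\|_1$.
\end{lem}

\begin{proof}
Put $W=Y+i|X|$ and consider the locally integrable functions
$$u(t)=\ell(Y-t)-\tau(1)\log|t|,\qquad v(t)=\ell(W-t)-\ell(Y-t).$$
Lemma \ref{monot}, with $0$ in place of $X$ and $V=|X|$, gives $v\ge0$. The operator $Y+iX$ is block triangular with skew-adjoint diagonal blocks, so its spectrum lies in $i\mathbb R$. By Brown's theorem and Lemma \ref{monot},
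$$\tau(1)\log|t|\le\ell(Y+iX-t)\le\ell(W-t),\quad t\in\mathbb R.$$
Thus $-u\le v$.

We have $\int_{-R}^R\log|1-\zeta/t|\,dt\to\pi|\Im\zeta|$ as $R\to\infty$, locally uniformly in $\zeta$. The spectrum of $W$ lies in the closed upper half-plane. Therefore
$$\int_{-R}^Ru\to0,\qquad\int_{-R}^Rv\to\pi\int\Im\zeta\,d\nu_W(\zeta)=\pi\|X\|_1 .$$
By Fubini's theorem,
\[
\pi\tau(\psi(Y))=\int_{\mathbb R}\phi u=\lim_{R\to\infty}\int_{-R}^R(\alpha-\phi)(-u)\le\alpha\int_{\mathbb R}v=\pi\alpha\|X\|_1 .\qedhere
\]
\end{proof}

For $0<k<1$, let $\mathsf K,\mathsf E$ be the complete elliptic integrals of modulus $k$, and let $\mathsf K',\mathsf E'$ be those of modulus $\sqrt{1-k^2}$. Put
$$\alpha=\int_k^1\sqrt{\frac{1-s^2}{s^2-k^2}}\,ds=\mathsf K'-\mathsf E',\qquad\gamma=k\Big(1-\frac{k^2}3\Big).$$

\begin{lem}\label{test}
There is a continuous function $\phi:\mathbb R\to[0,\alpha]$ with compact support such that the function \eqref{psi} satisfies
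$$\psi(y)+\frac{y^2}2\ge(\mathsf E|y|-\gamma)_+,\quad y\in\mathbb R.$$
\end{lem}

\begin{proof}
On the upper half-plane, consider the principal branch
$$w(z)=\Big(\frac{z^2-1}{z^2-k^2}\Big)^{1/2}.$$
Its boundary values are positive for $|s|<k$ and for $|s|>1$, and they equal $i\sgn(s)|w(s)|$ for $k<|s|<1$. The function $w-1$ is $O(|z|^{-2})$ at infinity and is unbounded only near $\pm k$, where it is $O(|z\mp k|^{-1/2})$. So it belongs to the Hardy space $H^{3/2}$, and hence $\Re w-1=-\cH(\Im w)$ on $\mathbb R$.

Put $\phi(t)=\int_{|t|}^\infty\Im w(s)\,ds$. This function is even, is supported in $[-1,1]$, takes values in $[0,\alpha]$, and satisfies $\phi'=-\Im w$. In the sense of distributions, $\psi''=\cH(\phi')=\Re w-1$. Since $\psi$ is continuous and even, and $\psi(0)=0$, we obtain
$$\psi(y)+\frac{y^2}2=\int_0^\infty(|y|-s)_+\Re w(s)\,ds\ge\Big(\int_0^k(|y|-s)w(s)\,ds\Big)_+ .$$
The substitution $s=k\sin\theta$ gives $\int_0^kw(s)\,ds=\mathsf E$ and
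\[
\int_0^ksw(s)\,ds\le k\int_0^{\pi/2}\sin\theta\Big(1-\frac{k^2}2\sin^2\theta\Big)d\theta=\gamma.\qedhere
\]
\end{proof}

\begin{lem}\label{kyfan}
Let $Y$ be given by \eqref{Y}, where $\|X\|_\infty\le1$ and $\|X\|_1\le m$. Then
\begin{equation}\label{log}
\int_0^t\mu(s,Y)\,ds\le\frac{2m}\pi\log\frac{2et}m,\quad t\ge m>0 .
\end{equation}
\end{lem}

\begin{proof}
Put $r=t/m$ and note that $\|Y\|_2^2\le\|X\|_2^2\le m$.

{\bf Step 1.} Let $1\le r\le2\sqrt3$. By the Cauchy--Schwarz inequality, it suffices to show that $\sqrt r\le\frac2\pi\log(2er)$. As functions of $\log r$, the left side is convex and the right side is affine, so we need only check the endpoints. At $r=1$ the right side exceeds $1.07$. At $r=2\sqrt3$ the left side is less than $1.862$ and the right side exceeds $1.868$.

{\bf Step 2.} Let $r\ge2\sqrt3$ and $k=2/r$, so that $k^2\le1/3$. For $\rho>0$, apply Lemmas \ref{krein} and \ref{test} to $X/\rho$:
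$$\frac{\mathsf E}\rho\int_0^t\mu(s,Y)\,ds\le\gamma t+\tau\Big(\psi\Big(\frac Y\rho\Big)+\frac{Y^2}{2\rho^2}\Big)\le\gamma t+\frac{\alpha m}\rho+\frac m{2\rho^2}.$$
Take $\rho=(2\gamma r)^{-1/2}$ and write $\beta=2\mathsf E/\pi$. Since $\sqrt{2\gamma r}=2\sqrt{1-k^2/3}\le2-k^2/3$,
\begin{equation}\label{ell}
\int_0^t\mu(s,Y)\,ds\le\frac{2m}\pi\Big(\frac\alpha\beta+\frac{2-k^2/3}\beta\Big).
\end{equation}

{\bf Step 3.} We use the following classical formulas \cite[Chapter 19]{NIST}:
$$\frac{d\mathsf E}{dk}=\frac{\mathsf E-\mathsf K}k,\qquad\frac{d\alpha}{dk}=-\frac{\mathsf E'}k,\qquad\mathsf E\mathsf K'+\mathsf E'\mathsf K-\mathsf K\mathsf K'=\frac\pi2,$$
$$\alpha=\log\frac4k-1+o(1)\ \ (k\to0),\qquad\beta=1-\frac{k^2}4-\sum_{j\ge2}c_jk^{2j},\quad0<c_j\le\frac3{64}.$$
The first three formulas, together with $\beta\le1-k^2/4$, give
$$\frac d{dk}\frac\alpha\beta=-\frac1{k\beta^2}\le-\frac1k-\frac k2 .$$
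Integrating and using the asymptotics at $k=0$, we get
$$\frac\alpha\beta\le\log\frac4k-1-\frac{k^2}4 .$$
For $k^2\le1/3$ the series gives $\beta\ge1-\frac{35}{128}k^2\ge1-\frac5{18}k^2$, whence
$$\Big(2+\frac{k^2}4\Big)\beta\ge2-\frac{71}{216}k^2\ge2-\frac{k^2}3 .$$
So the bracket in \eqref{ell} is at most $\log(4/k)+1=\log(2er)$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{submaj} (ii)]
For $m,t>0$ and $r=t/m$, put
$$\Omega(m,t)=\frac2\pi\int_0^t\int_0^m\frac{ds\,du}{\sqrt{s^2+u^2}}=\frac{2m}\pi\Big(\arsinh r+r\arsinh\frac1r\Big).$$
The function $\arsinh r+r\arsinh\frac1r-\log(2er)$ tends to $0$ at infinity and has derivative $\arsinh\frac1r-\frac1r<0$. Hence $\Omega(m,t)$ dominates the right-hand side of \eqref{log}. By \eqref{dual2} and Lemma \ref{simple}, it suffices to prove that
\begin{equation}\label{bil}
|\tau(G^*\T A)|\le\Omega(m,t)\quad\text{if }\|A\|_\infty,\|G\|_\infty\le1,\ \|A\|_1\le m,\ \|G\|_1\le t .
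\end{equation}

{\bf Step 1.} Let $\T=T_D$, where $D$ has finite spectrum, and let $P_1,\dots,P_N$ be its spectral projections in increasing order of eigenvalues. Since $T_D$ is self-adjoint and $\Omega$ is symmetric, we may assume that $m\le t$. By approximation in $\cL_2$, we may assume that $A\in\cR(\M)$. In $M_2(\M)$, with the trace $\frac12{\rm Tr}\otimes\tau$ and the projections $1\otimes P_j$, take
$$X=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$$
and define $Y$ by \eqref{Y}. Then $\mu(X)=\mu(A)$ and $\mu(Y)=\mu(T_DA)$.

Let $Q_j$ be the range projection of $(1\otimes P_j)X$, and let $Q=\sum Q_j$. Then $Q$ has finite trace, $X=QXQ$, and $Y$ does not change when $1\otimes P_j$ is replaced by $Q_j$. So Lemma \ref{kyfan} applies in $QM_2(\M)Q$, and \eqref{bil} follows from \eqref{dual2}.

{\bf Step 2.} For general $D$, choose non-decreasing functions $h_N$, each with finitely many values, such that $\sgn(h_N(\xi)-h_N(\eta))\to\sgn(\xi-\eta)$ for all $\xi,\eta$. By dominated convergence, $T_{h_N(D)}A\to T_DA$ in $\cL_2(\M)$. Thus \eqref{bil} holds for $T_D$.

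{\bf Step 3.} We pass to $1\otimes\cH$ by the usual transference between Schur and Fourier multipliers (compare \cite{NR}). Equip $\M\bar\otimes B(L_2(\mathbb R))$ with the trace $\tau_R=\frac\pi R\,\tau\otimes{\rm Tr}$. Let $D=1\otimes\frac1i\frac d{dx}$ and $Q_R=\chi_{[-R,R]}(D)$. For a square integrable $A\in\M\bar\otimes L_\infty(\mathbb R)$ we have $\|AQ_R\|_{\cL_2(\tau_R)}=\|A\|_2$. Hence the map $A\mapsto A_R=Q_RAQ_R$ is contractive in the norms of $\cL_\infty$, $\cL_2$ and, by factorization, $\cL_1$.

After the Fourier transform, $A_R$ has the kernel $\frac1{2\pi}\widehat A(\xi-\eta)$ on $[-R,R]^2$, where $\widehat A(\xi)=\int A(x)e^{-ix\xi}dx$. So, for $A$ and $G$ as in \eqref{bil},
$$\tau_R\big(G_R^*\,T_DA_R\big)=\frac1{2\pi}\int_{\mathbb R}\Big(1-\frac{|\xi|}{2R}\Big)_+\sgn(\xi)\,\tau\big(\widehat G(\xi)^*\widehat A(\xi)\big)\,d\xi .$$
By Step 2, the modulus of the left side is at most $\Omega(m,t)$. By Plancherel's theorem, the right side tends, as $R\to\infty$, to $i$ times the trace of $G^*(1\otimes\cH)A$. This proves \eqref{bil} for $1\otimes\cH$.
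\end{proof}

\section{Lower estimates}

\begin{proof}[Proof of optimality in Theorem \ref{multi}]
Let every $\M_j$ be $L_\infty(0,\infty)$, and let $\T^{(N)}$ be the $n$-linear integral operator with the kernel
$$\min\{N,\varphi_0(t),\varphi_1(s_1),\dots,\varphi_n(s_n)\}.$$
The modulus of its $j$-th adjoint at the point $s$ is at most $\varphi_j(s)$ times the product of the $L_1$-norms of the arguments. Thus \eqref{W} holds. The function $\T^{(N)}(\mu(A_1),\dots,\mu(A_n))$ is non-negative, continuous and non-increasing, so it equals its own rearrangement. As $N\to\infty$, it increases to the right-hand side of \eqref{multimain}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{submaj}]
(i) Let $L>2$, $t=e^L$, $I=(0,1)$ and $J=(1,1+t)$. On $L_2(0,\infty)$ consider the self-adjoint operator
$$\T x=\frac{e(L-2)}t\Big(\chi_J\int_Ix+\chi_I\int_Jx\Big).$$
Let $1<p\le2$ and $q=p/(p-1)$. The two summands act on disjoint supports and have disjointly supported images. Therefore
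$$\|\T\|_{L_p\to L_p}=e(L-2)e^{-L/q}\le qe^{-2/q}\le q-1=\frac1{p-1}.$$
Here we used $xe^{1-x}\le1$ with $x=(L-2)/q$, and $e^{-2x}\le1-x$ on $[0,\frac12]$. On the other hand, $\int_0^t\mu(s,\T\chi_I)\,ds=e(L-2)$, while $\int_0^tS\chi_I=L+2$ by \eqref{Schi}. Let $L\to\infty$.

(ii) Let $A$ be the rank one projection onto $\chi_{(0,1)}\in L_2(\mathbb R)$. Then $TA$ has the kernel $\sgn(t-s)$ on $(0,1)^2$. The functions $e^{(2j+1)\pi is}$, $j\in\mathbb Z$, form an orthonormal basis of $L_2(0,1)$ and are eigenvectors with eigenvalues $\frac2{(2j+1)\pi i}$. So $\mu(t,TA)\sim\frac2{\pi t}$ as $t\to\infty$.

Next, let $A=P\otimes\chi_{(0,1)}$, where $P$ is a non-zero projection of finite trace. Since $(\cH\chi_{(0,1)})(x)=\frac1\pi\log|\frac x{x-1}|$, we have $\mu(t,(1\otimes\cH)A)\sim\frac{2\tau(P)}{\pi t}$.

In both cases, \eqref{Schi} shows that the ratio of $\int_0^t\mu(\T A)$ to $\int_0^tS\mu(A)$ tends to $2/\pi$.
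\end{proof}

\section{Applications}

Let $E\subset\Lambda_{\log}(0,\infty)$ be a symmetric quasi-Banach space. The optimal range $F$ of $S$ on $E$, constructed in \cite{STZ}, has the quasi-norm
$$\|y\|_F=\inf\{\|x\|_E:\ \mu(y)\le S\mu(x)\}.$$
We can now characterize this quasi-norm isometrically. Call a linear map $\T$ admissible if $\|\T\|_w\le1$ and $\|\T^*\|_w\le1$.

\begin{cor}
Let $x\in\Lambda_{\log}(0,\infty)$. An admissible map sending $\mu(x)$ to $\mu(y)$ exists if and only if $\mu(y)\le S\mu(x)$. Consequently, $\|\cdot\|_F$ is the largest symmetric quasi-norm for which $\|\mu(\T A)\|_F\le\|\mu(A)\|_E$ holds for all admissible $\T$ and all $A$ with $\mu(A)\in E$.
\end{cor}

\begin{proof}
Necessity is Theorem \ref{linear}. For sufficiency, assume that $x\ne0$, and put $h=\mu(y)/S\mu(x)$ and $\T z=h\cdot Sz$. Then $\T^*z=S(hz)$. Since $0\le h\le1$ and $|(Sz)(t)|\le\|z\|_1/t$, the map $\T$ is admissible. The second assertion follows from the first and the definition of $F$.
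\end{proof}

\begin{cor}
If $\|\T\|_w\le a$ and $\|\T^*\|_w\le b$, then
$$\|\T\|_{\cL_p\to\cL_p}\le\frac{p^2}{p-1}\,a^{1/p}b^{1-1/p},\quad1<p<\infty,$$
and the bound is attained for all $a,b,p$.
\end{cor}

\begin{proof}
The kernel in \eqref{main} is positive and homogeneous of degree $-1$. Hence the corresponding integral operator has norm $\int_0^\infty\min\{a,b/s\}s^{-1/p}ds$ on $L_p(0,\infty)$, which is the stated constant. This operator itself satisfies the hypotheses.
\end{proof}

Every known sharp weak type constant of a self-adjoint or skew-adjoint operator now gives a sharp Calder\'on estimate. Davis \cite{Dav} proved that the best weak type $(1,1)$ constant for the conjugate function $\tilde x$ of a real-valued function $x$ on the circle is
$$K_D=\frac{1+3^{-2}+5^{-2}+\cdots}{1-3^{-2}+5^{-2}-\cdots}\approx1.347 .$$
Applying Theorem \ref{linear} to the real-linear map $x\mapsto\widetilde{\Re x}$, we obtain the following.

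\begin{cor}
For every real-valued $x\in L_1(\mathbb T)$ we have $\mu(\tilde x)\le K_DS\mu(x)$, and $K_D$ is the best constant.
\end{cor}

Finally, we state Theorem \ref{correction} in the form which Kislyakov \cite{Kis2} obtained for functions, with an unspecified constant.

\begin{cor}\label{kis}
Let $\|\T^*\|_w\le b$, let $A\in\cR(\M)$ be a contraction, and let $0<\varepsilon\le1$. There is $B\sqsubseteq A$ such that
$$\rk B\le\varepsilon\|A\|_1,\qquad\|\T(A-B)\|_\infty\le b\Big(1+\log\frac1\varepsilon\Big).$$
\end{cor}

\begin{proof}
Let $m=\|A\|_1>0$. The kernel of $S$ decreases in $s$ and $\mu(A)\le1$, so $S\mu(A)\le S\chi_{(0,m)}$. Apply Theorem \ref{correction} with $t=\varepsilon m$.
\end{proof}

By \cite[Theorem 1.2]{CPSZ}, the double operator integral $T^{D,D}_{f^{[1]}}$, whose symbol is the divided difference of a Lipschitz function $f$, has weak type norm at most $c_{abs}\|f'\|_\infty$. Its adjoint is of the same form. So Corollary \ref{kis} shows that, for $1\le k\le N$, every $N\times N$ contraction differs by a matrix of rank at most $k$ from a contraction $V$ with
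$$\|T^{D,D}_{f^{[1]}}(V)\|_\infty\le c_{abs}\|f'\|_\infty\Big(1+\log\frac Nk\Big).$$

\end{document}
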